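\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=0pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\reg}{\mathcal{E}^{(1)}}
\newcommand{\thr}{\mathcal{T}^{(1)}}
\newcommand{\Sone}{\Sigma_0^{(1)}}
\newcommand{\Stwo}{\Sigma_0^{(2)}}
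\newcommand{\Siso}{\Sigma_{\mathrm{iso}}}
\newcommand{\Spp}{\Sigma_{\mathrm{pp}}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\remarkQED}{\hfill$\diamond$}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Translation Invariant Massive Nelson Model\\
Below the Two-boson Threshold:\\ A Proof by Hardy's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M{\o}ller and Rasmussen studied a class of massive, translation invariant
particle-field Hamiltonians which includes the ultraviolet cutoff Nelson and
polaron models. At any coupling strength they showed that, below the two-boson
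threshold, the thresholds are discrete, the embedded eigenvalues are locally
finite away from thresholds, and the singular continuous spectrum is empty. We
give a short proof of these theorems which uses neither Mourre theory nor
partitions of unity in Fock space. It combines the pull-through formula with a
Hardy inequality for operators with purely singular spectrum. Eigenvalues and
singular continuous spectrum are handled by one argument, and the latter is
excluded with one derivative of the coupling function instead of two.
\end{abstract}

\tableofcontents

\section{Introduction and Results}\label{Sec-Intro}

This paper returns to the work \cite{MR} of M{\o}ller and Rasmussen on a
quantum particle coupled linearly, and in a translation invariant way, to a
massive Bose field. The standard examples are the ultraviolet cutoff versions of
Nelson's model \cite{Ne} and of H.~Fr\"ohlich's polaron \cite{FrH}. The bottom
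of the energy-momentum spectrum had been described in \cite{FrJ,M1,M2}. The
subject of \cite{MR} is the next layer, where there is enough energy for a
dressed particle and one free boson, but not for two free bosons.

The proof in \cite{MR} rests on Mourre's method \cite{Mo}, and draws on the work
of Derezi\'nski-G\'erard \cite{DG} on confined models and of G\'erard-Nier
\cite{GN} on fibered operators. A vector field adapted to the level crossings is
constructed, and the fiber Hamiltonians are shown to be of class $C^2$ with
respect to the associated conjugate operator. A commutator estimate is proved
for an extended Hamiltonian, and is carried over to the physical one by two
partitions of unity in Fock space. The virial theorem and the limiting
absorption principle then give the results. Dybalski-M{\o}ller \cite{DM} went on
to derive asymptotic completeness in the same region.

We know of no other proof at arbitrary coupling. At weak coupling there is the
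work of Angelescu-Minlos-Zagrebnov \cite{AMZ}, and that of Duerinckx-Shirley
\cite{DS}, whose conjugate operators reach above the two-boson threshold. The
model with at most one boson is treated in \cite{GMR}. At the bottom of the
spectrum, Schmidt \cite{Sc} has recently used the channel of one polaron and one
phonon to exclude ground states at large momentum in three dimensions, for all
couplings.

Our purpose is to prove the three main theorems of \cite{MR} directly. To see
the mechanism, let $\psi$ be an eigenvector, with eigenvalue $E$, of the
Hamiltonian $H(\xi)$ at total momentum $\xi$. If $p$ denotes the momentum left
after one boson is removed, the pull-through formula reads
\[
\bigl(H(p)+\omega(\xi-p)-E\bigr)\,a(\xi-p)\psi=-g(\xi-p)\psi .
\]
Below the essential spectrum the operator on the left is invertible, and the
resulting formula for $a(\cdot)\psi$ confines normalized eigenvectors to a
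compact set. Between the one- and two-boson thresholds invertibility fails, but
only because of isolated eigenvalues $S(p)$ of $H(p)$. On the corresponding
eigenspaces we must divide by the scalar function $S(p)+\omega(\xi-p)-E$, whose
zeros are simple when $E$ is not a threshold. By Hardy's inequality, a quotient
already known to be square integrable is controlled by one derivative of the
numerator. The numerator is a Hilbert-Schmidt operator applied to $\psi$, so
compactness survives.

The main point is that this division estimate holds on the whole singular
subspace, and not just for eigenvectors; see Lemma~\ref{Lem-Hardy}. No limiting
absorption principle is therefore needed. A second observation,
Lemma~\ref{Lem-Proj}, is that the eigenprojections continue smoothly through all
relevant level crossings. Each mass shell can then be treated by itself.

Several ingredients have a history. Dividing by a symbol with simple zeros is
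Agmon's way of controlling embedded eigenvalues \cite{Ag}. For the Friedrichs
model, finiteness of the singular spectrum under weak smoothness assumptions is
due to Pavlov-Petras \cite{PP} and Dyn'kin-Naboko-Yakovlev \cite{DNY}. The proof
of Lemma~\ref{Lem-Hardy} uses Cook's method \cite{Co} and a splitting into
incoming and outgoing parts, as in Enss \cite{En}. Hiroshima \cite{Hi} combined
the vanishing of asymptotic annihilation operators on ground states with
Hilbert-Schmidt estimates in order to bound multiplicities. Obtaining
compactness from the pull-through formula is familiar from ground state theory
\cite{FrJ,Ge,GLL}, and Lemma~\ref{Lem-Compact} is a variant of G\'erard's
argument. Our treatment of the threshold set is a shortened form of the one in
\cite{MR}.

The rest of Section~\ref{Sec-Intro} contains the model, the published facts we
rely on, and the theorems. Section~\ref{Sec-Tools} provides three lemmas, and
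the theorems are proved in Section~\ref{Sec-Singular}. No result proved in
\cite{MR} is used. Appendix~\ref{App-Mourre}, on which nothing else depends,
shows that the same tools also yield a Mourre estimate.

\subsection{The Fiber Hamiltonians and their Spectrum}

Let $\cF$ be the bosonic Fock space over $L^2(\RR^\nu)$, $\nu\geq1$, with number
operator $N$ and field operators $\phi(f)=a^*(f)+a(f)$. At total momentum
$\xi\in\RR^\nu$ the Hamiltonian is
\[
H(\xi)=\D\Gamma(\omega)+\Omega\bigl(\xi-\D\Gamma(k)\bigr)+\phi(g).
\]
Here $\omega$ and $\Omega$ are the real valued dispersion relations of the
bosons and of the particle, and $g$ is the coupling function. We keep the
hypotheses of \cite{MR} and their labels, and write $\la k\ra=(1+|k|^2)^{1/2}$.

\begin{condition}[Minimal Conditions]\label{Cond-MC}
For some $s_\Omega\in[0,2]$ and $C>0$:
\begin{enumerate}[label=\textbf{(MC\arabic*)},ref=(MC\arabic*),leftmargin=*]
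\item $\omega$ is continuous, $\Omega$ is $C^2$, and $g\in L^2(\RR^\nu)$.
\item $m:=\inf\omega>0$.
\item\label{MC3} $\omega(k)\leq C\la k\ra$ and
$\Omega(k)\geq C^{-1}\la k\ra^{s_\Omega}-C$.
\item\label{MC4} $|\partial^\alpha\Omega(k)|\leq C\la k\ra^{s_\Omega-|\alpha|}$
for $|\alpha|\leq2$.
\item $\omega(k_1+k_2)<\omega(k_1)+\omega(k_2)$ for all $k_1,k_2$.
\item\label{MC6} As $|k|\to\infty$, either $\omega(k)\to\infty$, or $\omega$
stays bounded and $\Omega(k)\to\infty$.
\end{enumerate}
\end{condition}

\begin{condition}[Spectral Theory]\label{Cond-ST}
For a given integer $n_0\geq0$:
\begin{enumerate}[label=\textbf{(ST\arabic*)},ref=(ST\arabic*),leftmargin=*]
\item\label{ST1} Both dispersion relations are real analytic.
\item\label{ST2} $g$ belongs to the Sobolev space
$H^{n_0}_\loc(\RR^\nu\setminus\{0\})$.
\item\label{ST3} $\omega$, $\Omega$ and $g$ are invariant under
$\mathrm{O}(\nu)$.
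\item\label{ST4} Each derivative of $\omega$ of order at least one, and each
derivative of $\Omega$ of order at least two, is bounded.
\end{enumerate}
\end{condition}

\begin{remark}\label{Rem-TypeA}
In \cite[Section~1.3]{MR} analyticity is taken in the sense that
$t\mapsto H(tu)$, for a unit vector $u$, is an analytic family of type (A) near
the real axis. The mass shells and thresholds in the statements of \cite{MR} are
defined through this property, and we read \ref{ST1} in the same way. By
Cauchy's estimates the property holds whenever $\Omega$ extends holomorphically
to a tube around $\RR^\nu$ with the bound $C\la k\ra^{s_\Omega}$, as $k^2/2M$
and $\sqrt{k^2+M^2}$ do.
\remarkQED\end{remark}

The following facts are standard, cf.\ \cite{M1,M2}. The operators $H(\xi)$ are
self-adjoint on a domain $\cD$ which does not depend on $\xi$, and which we
equip with the graph norm of $H(0)$. The algebraic Fock space $\cC$ over
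$C_0^\infty(\RR^\nu)$ is a core for each of them. The usual estimate of
$\phi(g)$ by $N^{1/2}$ gives, uniformly in $\xi$,
\begin{equation}\label{NBound}
H(\xi)\geq\tfrac m2N-C.
\end{equation}
By \ref{MC3}, \ref{MC4}, \ref{ST4} and Taylor's formula, the map
$\xi\mapsto H(\xi)\in\cB(\cD,\cF)$ is smooth. Resolvents are thus smooth in
norm, and the energy-momentum spectrum
$\Sigma=\{(\xi,E)\,|\,E\in\sigma(H(\xi))\}$ is closed. By \ref{ST3}, $H(\xi)$
depends only on $|\xi|$ up to unitary equivalence.

Put $\Sigma_0(\xi)=\inf\sigma(H(\xi))$. The one- and two-boson thresholds are
\begin{equation}\label{Thresholds}
\Sone(\xi)=\inf_{p}\bigl(\Sigma_0(p)+\omega(\xi-p)\bigr),\qquad
\Stwo(\xi)=\inf_{p}\bigl(\Sone(p)+\omega(\xi-p)\bigr).
\end{equation}
We use two published results on the bottom of the spectrum. Both hold under
Condition~\ref{Cond-MC}, and both are inputs to \cite{MR} as well. The first is
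the HVZ theorem \cite{M1,M2},
\begin{equation}\label{HVZ}
\sigma_{\mathrm{ess}}(H(\xi))=\bigl[\Sone(\xi),\infty\bigr).
\end{equation}
The second \cite[Theorem~2.4]{M2} states that
\begin{equation}\label{Gap}
\lim_{|p|\to\infty}\bigl(\Sone(p)-\Sigma_0(p)\bigr)=0
\qquad\text{if $\omega$ is bounded.}
\end{equation}

\subsection{Mass Shells and Thresholds}

Let $\Siso=\{(p,e)\in\Sigma\,|\,e<\Sone(p)\}$. A point of $\Siso$ is a
\emph{level crossing} if it has no neighborhood in which $\Siso$ is a graph over
momentum space. The set of level crossings is denoted by $\cX$.

Fix $(p_0,e_0)\in\Siso$ and put $r_0=|p_0|$. We apply the Kato-Rellich theorem
on discrete eigenvalues of self-adjoint analytic families
\cite[Chapter~VII]{Ka}, \cite[Theorem~XII.13]{RS} to $H(tu)$, and use rotation
invariance. This gives $\delta>0$, an open ball $B$ centered at $p_0$, and
distinct real analytic functions $s_1,\dots,s_\ell$ from an open interval around
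$r_0$ into $(e_0-\delta,e_0+\delta)$, with $s_j(r_0)=e_0$, such that
\begin{equation}\label{Branches}
\forall p\in B:\quad
\sigma(H(p))\cap[e_0-\delta,e_0+\delta]=\{s_1(|p|),\dots,s_\ell(|p|)\}.
\end{equation}
These eigenvalues have finite multiplicity. We call the $s_j$ the
\emph{branches} at $(p_0,e_0)$, and we shrink the interval and the ball so that
two branches agree only at $r_0$. Then $(p_0,e_0)\in\cX$ if and only if
$\ell\geq2$. A point $(p,s_j(|p|))$ with $p\in B$ is not a crossing if $\ell=1$
or $|p|\neq r_0$.

If $\ell=1$, the function $S(p)=s_1(|p|)$ is the \emph{mass shell} through
$(p_0,e_0)$. It is analytic near $p_0$ also when $p_0=0$, because $s_1$ is then
even.

We write $p\parallel q$ when the vectors $p$ and $q$ are linearly dependent.

\begin{definition}
A momentum $p$ is \emph{critical} for $(\xi,E)$ if the point $(p,e)$, where
$e=E-\omega(\xi-p)$, lies in $\Siso$ and one of the following holds:
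\begin{enumerate}[label=\textbf{(T\arabic*)},ref=(T\arabic*),leftmargin=*]
\item\label{T1} $(p,e)\notin\cX$, and the mass shell through $(p,e)$ satisfies
$\nabla S(p)=\nabla\omega(\xi-p)$.
\item\label{T2} $(p,e)\in\cX$ and $p\parallel\xi$.
\item\label{T3} $(p,e)\in\cX$ and $\nabla\omega(\xi-p)=0$.
\end{enumerate}
The \emph{threshold set} $\thr$ consists of the $(\xi,E)$ that have a critical
momentum.
\end{definition}

With $k=\xi-p$, the three cases define the sets $\thr_{\mathcal S}$,
$\thr_\parallel$ and $\thr_\nparallel$ of \cite{MR}, so $\thr$ is the threshold
set of that paper. As there, an infrared singularity of $g$ is accounted for by
the exceptional set
\[
\Exc=\begin{cases}\emptyset&\text{if }g\in H^1_\loc(\RR^\nu),\\
(0,\omega(0))+\Siso&\text{otherwise.}\end{cases}
\]

\subsection{The Results}

Let $\Spp$ be the set of $(\xi,E)$ such that $E$ is an eigenvalue of $H(\xi)$,
and let
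\[
\reg=\bigl\{(\xi,E)\,\big|\,\Sone(\xi)\leq E<\Stwo(\xi)\bigr\}.
\]
The fibers of $\reg$, $\thr$ and $\Exc$ over $\xi$ are written $\reg(\xi)$,
$\thr(\xi)$ and $\Exc(\xi)$. The following are the main theorems of \cite{MR}.

\begin{theorem}\label{Thm-thr}
Let Conditions~\ref{Cond-MC} and~\ref{Cond-ST} hold with $n_0=0$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\thr\cap\reg$ is closed relative to $\reg$.
\item For each $\xi$, the set $\thr(\xi)\cap\reg(\xi)$ has no accumulation point
other than possibly $\Stwo(\xi)$. In particular it is at most countable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm-pp}
Let Conditions~\ref{Cond-MC} and~\ref{Cond-ST} hold with $n_0=1$, and let
$\xi\in\RR^\nu$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every eigenvalue of $H(\xi)$ in
$\reg(\xi)\setminus(\thr(\xi)\cup\Exc(\xi))$ has finite multiplicity.
\item $H(\xi)$ has at most countably many eigenvalues in $\reg(\xi)$, and they
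can accumulate only at points of $\thr(\xi)\cup\Exc(\xi)\cup\{\Stwo(\xi)\}$.
\item $(\Spp\cup\thr\cup\Exc)\cap\reg$ is closed relative to $\reg$.
\end{enumerate}
\end{theorem}

The last theorem is proved in \cite{MR} under the stronger hypothesis $n_0=2$.

\begin{theorem}\label{Thm-sc}
Let Conditions~\ref{Cond-MC} and~\ref{Cond-ST} hold with $n_0=1$. Then
\[
\forall\xi\in\RR^\nu:\quad
\sigma_{\mathrm{sc}}(H(\xi))\cap\bigl(-\infty,\Stwo(\xi)\bigr)=\emptyset .
\]
\end{theorem}

\section{A Hardy Inequality and a Compactness Criterion}\label{Sec-Tools}

\subsection{Operators with Singular Spectrum}

We call a self-adjoint operator \emph{singular} if its absolutely continuous
subspace is trivial. The Hilbert-Schmidt norm is denoted by $\|\cdot\|_\HS$, and
$x$ stands for multiplication by the variable in $L^2(\RR;\cG)$.

\begin{lemma}\label{Lem-Hardy}
Let $\cV$ and $\cG$ be separable Hilbert spaces, and let $L$ be a bounded
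singular self-adjoint operator on $\cV$. Suppose that
$X\colon\cV\to L^2(\RR;\cG)$ is bounded, that $G\colon\cV\to H^1(\RR;\cG)$ is
Hilbert-Schmidt, and that
\[
\forall\psi\in\cV:\quad XL\psi-xX\psi=G\psi\quad\text{almost everywhere.}
\]
Then $\|X\|\leq2\|\partial_xG\|_\HS$.
\end{lemma}

\begin{proof}
Write $\hat f(t)=(2\pi)^{-1/2}\int\e^{-\ri tx}f(x)\,\D x$. Take an orthonormal
basis $\{\varphi_j\}$ of $\cV$ and put, for almost every $t$,
\[
w(t)=\Bigl(\sum_j\bigl\|\widehat{G\varphi_j}(t)\bigr\|^2\Bigr)^{1/2},\qquad
\gamma(t)\psi=\sum_j\la\varphi_j,\psi\ra\,\widehat{G\varphi_j}(t).
\]
Then $\widehat{G\psi}=\gamma(\cdot)\psi$ and $\|\gamma(t)\|\leq w(t)$. By
Plancherel's theorem $w\in L^2$ and $\|tw\|_{L^2}=\|\partial_xG\|_\HS$. In
particular $w\in L^1$.

Let $W_\tau=\e^{-\ri\tau x}X\e^{\ri\tau L}$. Since $xX=XL-G$ is bounded,
$W_\tau\psi$ is differentiable in $\tau$, with derivative
$\ri\e^{-\ri\tau x}G\e^{\ri\tau L}\psi$. Integrating and taking Fourier
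transforms, we get
\begin{equation}\label{Cook}
\widehat{W_\tau\psi}(t)=\widehat{X\psi}(t)
+\ri\int_0^\tau\gamma(t+r)\e^{\ri rL}\psi\,\D r .
\end{equation}
As $\tau\to\pm\infty$ the integral converges locally uniformly in $t$, because
$w\in L^1$. Since $\|W_\tau\|=\|X\|$, the weak limits $W_\pm$ of $W_\tau$ exist,
and they are given by \eqref{Cook} with $\tau=\pm\infty$.

From $\e^{-\ri rx}W_\tau\e^{\ri rL}=W_{\tau+r}$ we obtain
$W_\pm\e^{\ri rL}=\e^{\ri rx}W_\pm$ for all $r$. Hence
$W_\pm\one_Z(L)=\one_Z(x)W_\pm$ for all Borel sets $Z$. As $L$ is singular, we
can choose $Z$ of Lebesgue measure zero with $\one_Z(L)=\one$. It follows that
$W_+=W_-=0$.

We now use \eqref{Cook} with $\tau=+\infty$ for $t>0$, and with $\tau=-\infty$
for $t<0$. For unit vectors $\psi$ and almost every $t$ this gives
\[
\bigl\|\widehat{X\psi}(t)\bigr\|\leq\int_1^\infty|t|\,w(\sigma t)\,\D\sigma .
\]
The function $t\mapsto|t|w(\sigma t)$ has $L^2$-norm
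$\sigma^{-3/2}\|tw\|_{L^2}$. As in the usual proof of Hardy's inequality,
Minkowski's inequality yields $\|X\psi\|\leq2\|tw\|_{L^2}$.
\end{proof}

\subsection{Pointwise Annihilation Operators}

For $\psi\in\cD(N^{1/2})$ the formula
$(a(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$ defines an element
$a(\cdot)\psi$ of $L^2(\RR^\nu;\cF)=L^2(\RR^\nu)\otimes\cF$. For any orthogonal
projection $F$ on $L^2(\RR^\nu)$ we have
\begin{equation}\label{dGamma}
\la\psi,\D\Gamma(F)\psi\ra=\|(F\otimes\one)\,a(\cdot)\psi\|^2 .
\end{equation}
In particular $\|a(\cdot)\psi\|=\|N^{1/2}\psi\|$. We need the well-known
pull-through formula in the following form.

\begin{lemma}\label{Lem-Pull}
Let $\psi\in\cD$ satisfy $H(\xi)\psi\in\cD(N^{1/2})$. For almost every $k$ we
have $a(k)\psi\in\cD$ and
\[
\bigl(H(\xi-k)+\omega(k)\bigr)a(k)\psi=a(k)H(\xi)\psi-g(k)\psi .
\]
\end{lemma}

\begin{proof}
Write out $(H(\xi)\psi)^{(n+1)}(k,\cdot)$. The relations
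$a(k)\D\Gamma(f)=(\D\Gamma(f)+f(k))a(k)$, for multiplication operators $f$, and
$a(k)\phi(g)=\phi(g)a(k)+g(k)$ show that the identity holds in each $n$-boson
component, for almost every $k$. Hence, for almost every $k$ and all
$\varphi\in\cC$,
\[
\bigl\la(H(\xi-k)+\omega(k))\varphi,a(k)\psi\bigr\ra
=\bigl\la\varphi,a(k)H(\xi)\psi-g(k)\psi\bigr\ra .
\]
The lemma follows since $\cC$ is a core for $H(\xi-k)$.
\end{proof}

\begin{lemma}\label{Lem-Compact}
Let $T$ belong to the Bochner space $L^2(\RR^\nu;\cB(\cF))$. Let
$\psi_n\in\cD(N^{1/2})$ be unit vectors such that
$a(\cdot)\psi_n-T(\cdot)\psi_n\to0$ in $L^2(\RR^\nu;\cF)$. Then $\psi_n$ does
not converge weakly to zero.
\end{lemma}

\begin{proof}
Choose a finite sum $\sum_jf_j(\cdot)T_j$, with $f_j\in L^2(\RR^\nu)$ and
$T_j\in\cB(\cF)$, at distance at most $1/2$ from $T$. Let $F$ be the orthogonal
projection onto the span of the $f_j$. By \eqref{dGamma},
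\[
\limsup_{n\to\infty}\,\la\psi_n,\D\Gamma(\one-F)\psi_n\ra\leq\tfrac14 .
\]
The sequence $\|N^{1/2}\psi_n\|^2=\|a(\cdot)\psi_n\|^2$ is bounded, say by
$M/4$ with $M>0$. The operators $N$ and $\D\Gamma(\one-F)$ commute and have
spectrum in the non-negative integers, and $\Gamma(F)$ projects onto the kernel
of $\D\Gamma(\one-F)$. Therefore
\[
\one\leq\Gamma(F)\one_{[0,M]}(N)+\D\Gamma(\one-F)+N/M .
\]
We conclude that $\liminf_n\|\Gamma(F)\one_{[0,M]}(N)\psi_n\|^2\geq1/2$. This
proves the lemma, because $\Gamma(F)\one_{[0,M]}(N)$ has finite rank.
\end{proof}

\section{The Singular Spectrum}\label{Sec-Singular}

Conditions~\ref{Cond-MC} and~\ref{Cond-ST} are in force throughout, with $n_0=0$
in Subsection~\ref{Sub-Thr} and $n_0=1$ afterwards.

\subsection{The Threshold Set}\label{Sub-Thr}

The two-boson threshold enters only through the next lemma.

\begin{lemma}\label{Lem-Below}
Let $E_0<\Stwo(\xi_0)$. Then:
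\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_0-\omega(\xi_0-p)<\Sone(p)$ for all $p\in\RR^\nu$.
\item $\liminf_{|p|\to\infty}\bigl(\Sigma_0(p)+\omega(\xi_0-p)\bigr)>E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Thresholds} we have $\Sone(p)+\omega(\xi_0-p)\geq\Stwo(\xi_0)>E_0$.
This gives (i), and together with \eqref{Gap} it gives (ii) for bounded
$\omega$. Otherwise $\omega(k)\to\infty$ by \ref{MC6}, and (ii) holds because
$\Sigma_0$ is bounded from below.
\end{proof}

Since $\omega$ is radial, $\nabla\omega(\xi-p)$ is a multiple of $\xi-p$. Hence
\begin{equation}\label{Parallel}
p\parallel\nabla\omega(\xi-p)
\end{equation}
holds if and only if $p\parallel\xi$ or $\nabla\omega(\xi-p)=0$. At a crossing,
\eqref{Parallel} is thus equivalent to $p$ being critical. It also holds in case
\ref{T1}, since $\nabla S(p)$ is a multiple of $p$.

\begin{proof}[Proof of Theorem~\ref{Thm-thr}]
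Let $(\xi_n,E_n)\in\thr$ converge to $(\xi_0,E_0)$, where $E_0<\Stwo(\xi_0)$.
Choose critical momenta $p_n$ and put $e_n=E_n-\omega(\xi_n-p_n)$. Since
$e_n\geq\Sigma_0(p_n)$ and $\omega$ is Lipschitz,
Lemma~\ref{Lem-Below}~(ii) shows that the $p_n$ are bounded. We pass to a
subsequence along which $(p_n,e_n)\to(p_0,e_0)$. The limit lies in $\Sigma$, and
hence in $\Siso$ by Lemma~\ref{Lem-Below}~(i). We may also assume that
$e_n=s(|p_n|)$ for a single branch $s$ at $(p_0,e_0)$.

(i) The relation \eqref{Parallel} passes to the limit, so $p_0$ is critical for
$(\xi_0,E_0)$ if $(p_0,e_0)\in\cX$. If $(p_0,e_0)\notin\cX$, there are no
crossings nearby. Then \ref{T1} holds for large $n$ with one and the same mass
shell, and it passes to the limit. In both cases $(\xi_0,E_0)\in\thr$.

(ii) Suppose that $\xi_n=\xi_0$ and $E_n\neq E_0$ for all $n$. We derive a
contradiction from the following consequence of the identity theorem.
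\begin{itemize}
\item[$(*)$] Let $f$ be real analytic near $t_0$, let $t_n\to t_0$, and suppose
that $f'(t_n)=0$ whenever $t_n\neq t_0$. Then $f(t_n)=f(t_0)$ for large $n$.
\end{itemize}
If $n$ is large and $|p_n|\neq|p_0|$, then $p_n\neq0$ and $(p_n,e_n)\notin\cX$,
so that \ref{T1} holds. It reads
\begin{equation}\label{Velocities}
s'(|p_n|)\,p_n/|p_n|=\nabla\omega(\xi_0-p_n).
\end{equation}
By \eqref{Parallel}, after taking a subsequence we are in one of two cases.

\emph{Case A: $\nabla\omega(\xi_0-p_n)=0$ for all $n$.} Apply $(*)$ to the
radial profile of $\omega$ with $t_n=|\xi_0-p_n|$ and, using
\eqref{Velocities}, to $s$ with $t_n=|p_n|$. We find that
$E_n=s(|p_n|)+\omega(\xi_0-p_n)$ equals $E_0$ for large $n$.

\emph{Case B: $p_n\parallel\xi_0$ for all $n$.} We can arrange that $p_n=|p_n|u$
for a fixed unit vector $u$, by taking a subsequence if $\xi_0\neq0$ and by
rotating each $p_n$ if $\xi_0=0$. Then $E_n=f(|p_n|)$, where
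$f(t)=s(t)+\omega(\xi_0-tu)$. By \eqref{Velocities} and $(*)$ we again have
$E_n=E_0$ for large $n$.
\end{proof}

\subsection{Eigenprojections Near the Energy Shell}\label{Sub-Shell}

In this subsection and the next we fix a point $(\xi_0,E_0)$ with
\begin{equation}\label{Good}
E_0<\Stwo(\xi_0)\quad\text{and}\quad(\xi_0,E_0)\notin\thr\cup\Exc ,
\end{equation}
and we put
\[
h(p)=H(p)+\omega(\xi_0-p)-E_0,\qquad
\cK=\{p\in\RR^\nu\,|\,0\in\sigma(h(p))\}.
\]
By Lemma~\ref{Lem-Below} and \eqref{HVZ}, zero is never in the essential
spectrum of $h(p)$, and $h(p)\geq c>0$ for large $|p|$. In particular the closed
set $\cK$ is compact.

Let $p_0\in\cK$ and $e_0=E_0-\omega(\xi_0-p_0)$, so that $(p_0,e_0)\in\Siso$. In
the notation of \eqref{Branches} we set
\[
S_j(p)=s_j(|p|),\qquad P(p)=\one_{(e_0-\delta,e_0+\delta)}(H(p)).
\]

\begin{lemma}\label{Lem-Proj}
The $S_j$ are smooth near $p_0$, and
$\nabla S_j(p_0)\neq\nabla\omega(\xi_0-p_0)$. For $p$ near $p_0$ there are
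orthogonal projections $P_j(p)$ of constant finite rank, smooth in norm, such
that
\[
H(p)P_j(p)=S_j(p)P_j(p)\quad\text{and}\quad P_1(p)+\dots+P_\ell(p)=P(p).
\]
\end{lemma}

\begin{proof}
The projection $P(p)$ is a contour integral of the resolvent, so it is smooth.
For $\ell=1$ we take $P_1=P$, and the gradients differ because \ref{T1} fails.

Let $\ell\geq2$. As $p_0$ is not critical, \eqref{Parallel} fails for
$(\xi_0,p_0)$. Thus $p_0\neq0$, which makes $S_j$ smooth near $p_0$. Moreover
$\nabla\omega(\xi_0-p_0)$ is not a multiple of $p_0$, whereas $\nabla S_j(p_0)$
is.

For $|p|\neq r_0$ the eigenprojection of $H(p)$ at $S_j(p)$ is
$P_j(p)=M_j(p)/d_j(|p|)$, where $d_j=\prod_{i\neq j}(s_j-s_i)$ and
\[
M_j(p)=\frac1{2\pi\ri}\oint_{|z-e_0|=\delta}\ \prod_{i\neq j}
\bigl(z-S_i(p)\bigr)\,(z-H(p))^{-1}\,\D z .
\]
The function $M_j$ is smooth in a full neighborhood of $p_0$. The analytic
function $d_j$ has a zero of some finite order $q$ at $r_0$. Projections have
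norm at most one, so $\|M_j(p)\|\leq C\bigl||p|-r_0\bigr|^q$. The radial
derivatives of $M_j$ of order less than $q$ therefore vanish on the sphere
$|p|=r_0$. By Taylor's formula with integral remainder,
$M_j(p)/(|p|-r_0)^q$ extends smoothly across this sphere, and so does $P_j$. The
remaining properties extend by continuity, if we write the eigenvalue equation
as $(H(p)-\ri)^{-1}P_j(p)=(S_j(p)-\ri)^{-1}P_j(p)$.
\end{proof}

For each $p_0\in\cK$ we now shrink the ball $B$ until the following hold.
\begin{enumerate}[label=\textbf{(B\arabic*)},ref=(B\arabic*),leftmargin=*]
\item\label{B1} The $S_j$ and $P_j$ are defined and smooth near $\overline B$.
For each $j$, some first order partial derivative of $S_j(p)+\omega(\xi_0-p)$
has no zero in $\overline B$.
\item\label{B2} For $p\in B$ we have $|E_0-\omega(\xi_0-p)-e_0|<\delta$, and
hence $\ker h(p)\subset\Ran P(p)$.
\item\label{B3} $g(\xi_0-\cdot)$ is of class $H^1$ near $\overline B$.
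\end{enumerate}
Here \ref{B3} can be arranged by \ref{ST2}: if $g\notin H^1_\loc(\RR^\nu)$, then
$(\xi_0,E_0)\notin\Exc$ implies $p_0\neq\xi_0$.

For each ball pick $\chi\in C_0^\infty(B)$ with $\chi\geq0$ and $\chi(p_0)>0$.
Finitely many of the sets $\{\chi>0\}$ cover $\cK$. Summing over the
corresponding balls, we define
\begin{equation}\label{Pi}
\Pi(p)=\sum\chi(p)P(p).
\end{equation}
This is a smooth, compactly supported family of non-negative operators of finite
rank.

\begin{lemma}\label{Lem-Inverse}
The inverse $R(p)=(h(p)+\ri\Pi(p))^{-1}\in\cB(\cF,\cD)$ exists for every $p$ and
is smooth in $p$. It is uniformly bounded in $\cB(\cF)$.
\end{lemma}

\begin{proof}
Since $0\notin\sigma_{\mathrm{ess}}(h(p))$, the operator
$h(p)+\ri\Pi(p)\colon\cD\to\cF$ is Fredholm of index zero. Let $\varphi$ be in
its kernel. Taking imaginary parts, we get $\la\varphi,\Pi(p)\varphi\ra=0$. So
each term of \eqref{Pi} annihilates $\varphi$, and $h(p)\varphi=0$. If
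$p\notin\cK$ this gives $\varphi=0$. If $p\in\cK$, some term has $\chi(p)>0$,
and $\varphi=P(p)\varphi=0$ by \ref{B2}. Thus $R(p)$ exists, and it is smooth
because $h+\ri\Pi$ is. For large $|p|$ we have $\Pi(p)=0$ and $h(p)\geq c$,
which gives the uniform bound.
\end{proof}

\subsection{Compactness of Singular States}

\begin{proposition}\label{Prop-Main}
Assume \eqref{Good} and let $\xi_n\to\xi_0$. Let $Q_n$, $n\geq1$, be non-zero
orthogonal projections whose ranges $\cV_n$ reduce $H(\xi_n)$. Suppose that the
restrictions $L_n=H(\xi_n)|_{\cV_n}$ are bounded and singular, and that
$\|L_n-E_0\|\to0$. Then $Q_n$ does not converge strongly to zero.
\end{proposition}

\begin{proof}
Suppose that $Q_n\to0$ strongly. For $n\geq0$ abbreviate
\[
\omega_n(p)=\omega(\xi_n-p),\qquad g_n(p)=g(\xi_n-p),\qquad
(b_n\psi)(p)=a(\xi_n-p)\psi .
\]
By \eqref{NBound} the operators $b_n\colon\cV_n\to L^2(\RR^\nu;\cF)$ are bounded
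uniformly in $n$. For $\psi\in\cV_n$, Lemma~\ref{Lem-Pull} gives
\begin{equation}\label{PullN}
\bigl(H(p)+\omega_n(p)\bigr)(b_n\psi)(p)=(b_nL_n\psi)(p)-g_n(p)\psi
\quad\text{for almost every }p.
\end{equation}

\noindent\emph{Step I: $\|\Pi\,b_nQ_n\|\to0$.} Fix one of the balls $B$ in
\eqref{Pi} and one of its branches $j$. It suffices to show that the operators
$X_n=\chi P_jb_n|_{\cV_n}$ tend to zero in norm. Applying $\chi(p)P_j(p)$ to
\eqref{PullN}, we obtain on $\cV_n$
\begin{equation}\label{Sylvester}
X_nL_n-\lambda_nX_n=G_n,
\end{equation}
where $\lambda_n=S_j+\omega_n$ and $(G_n\psi)(p)=\chi(p)g_n(p)P_j(p)\psi$ for
$\psi\in\cF$.

A first order derivative of $P_j$ satisfies
$\partial P_j=(\partial P_j)P_j+P_j\partial P_j$. Hence $\|P_j(p)\|_\HS$ and
$\|\partial P_j(p)\|_\HS$ are bounded on $B$. By \ref{B3} we have
$\chi g_n\to\chi g_0$ in $H^1(\RR^\nu)$. It follows that $G_0$, and $G_n$ for
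large $n$, are Hilbert-Schmidt operators from $\cF$ to $H^1(\RR^\nu;\cF)$, and
that $G_n\to G_0$ in this Hilbert-Schmidt norm. As $Q_n\to0$ strongly, we have
in the same norm
\begin{equation}\label{HSsmall}
\|G_nQ_n\|_\HS\leq\|G_n-G_0\|_\HS+\|Q_nG_0^*\|_\HS\longrightarrow0 .
\end{equation}

Next we take $\lambda_n$ as a coordinate. By \ref{B1} we may assume that
$\partial_1\lambda_0$ has no zero in $\overline B$. The ball is convex and
$\lambda_n\to\lambda_0$ in $C^1(\overline B)$. So for large $n$ the map
$\Phi_n(p)=(\lambda_n(p),p_2,\dots,p_\nu)$ is a diffeomorphism of $B$ onto its
image, and its Jacobi matrix and the inverse matrix are bounded uniformly in
$n$. For $f$ supported in $\supp\chi$, let $U_nf=f\circ\Phi_n^{-1}$, extended by
zero. Calling the first of the new coordinates $x$, we have
\[
U_n\lambda_nf=xU_nf,\qquad C^{-1}\|f\|\leq\|U_nf\|\leq C\|f\|,\qquad
\|U_nf\|_{H^1}\leq C\|f\|_{H^1}.
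\]
By \eqref{Sylvester}, Lemma~\ref{Lem-Hardy} applies to $L_n$, $U_nX_n$ and
$U_nG_n|_{\cV_n}$, with $\cG=L^2(\RR^{\nu-1};\cF)$, or $\cG=\cF$ if $\nu=1$. It
gives $\|X_n\|\leq2C^2\|G_nQ_n\|_\HS$, which tends to zero by \eqref{HSsmall}.

\smallskip
\noindent\emph{Step II: The contradiction.} Choose unit vectors
$\psi_n\in\cV_n$. They tend weakly to zero, since $\psi_n=Q_n\psi_n$. We rewrite
\eqref{PullN} as
\[
(h+\ri\Pi)\,b_n\psi_n+g_0\psi_n
=b_n(L_n-E_0)\psi_n+(\omega_0-\omega_n)b_n\psi_n+(g_0-g_n)\psi_n
+\ri\Pi\,b_n\psi_n .
\]
The four terms on the right tend to zero in $L^2(\RR^\nu;\cF)$. This follows,
respectively, from $\|L_n-E_0\|\to0$, from the Lipschitz continuity of $\omega$,
from the continuity of translations in $L^2$, and from Step~I.

By Lemma~\ref{Lem-Inverse} the function $T=-g_0R$ belongs to
$L^2(\RR^\nu;\cB(\cF))$, and applying $R$ we get
$b_n\psi_n-T(\cdot)\psi_n\to0$. We substitute $p=\xi_n-k$ and use that
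translations are continuous in $L^2(\RR^\nu;\cB(\cF))$. The result is
\[
a(\cdot)\psi_n-T(\xi_0-\cdot)\psi_n\longrightarrow0
\quad\text{in }L^2(\RR^\nu;\cF),
\]
which contradicts Lemma~\ref{Lem-Compact}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm-pp} and~\ref{Thm-sc}]
Let $(\xi_0,E_0)$ satisfy \eqref{Good}. We apply Proposition~\ref{Prop-Main}
three times.

First, suppose that $E_0$ is an eigenvalue of $H(\xi_0)$ of infinite
multiplicity. The rank one projections onto an orthonormal sequence of
eigenvectors tend strongly to zero. This contradicts the proposition with
$\xi_n=\xi_0$, and Theorem~\ref{Thm-pp}~(i) follows.

Second, let $Q_n$ be the spectral projection of the singular part of $H(\xi_0)$
for the set $\{E\,|\,0<|E-E_0|<1/n\}$. These projections decrease strongly to
zero, so one of them vanishes. Thus $E_0$ is neither an accumulation point of
eigenvalues nor a point of $\sigma_{\mathrm{sc}}(H(\xi_0))$. Since $\cF$ is
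separable, this proves Theorem~\ref{Thm-pp}~(ii). It also shows that the
singular continuous spectrum below $\Stwo(\xi_0)$ is contained in
$(\thr(\xi_0)\cup\Exc(\xi_0))\cap\reg(\xi_0)$. By Theorem~\ref{Thm-thr} and
\eqref{HVZ} this set is at most countable, so it carries no continuous measure.
This proves Theorem~\ref{Thm-sc}.

Third, let $(\xi_n,E_n)\in\Spp$ converge to $(\xi_0,E_0)$, and let $\psi_n$ be
corresponding normalized eigenvectors. The proposition, applied to the
projections onto the $\psi_n$, shows that a subsequence has a weak limit
$\psi\neq0$. Along this subsequence we have, for all $\varphi\in\cD$,
\[
\bigl\la(H(\xi_0)-E_0)\varphi,\psi\bigr\ra
=\lim_n\bigl\la(H(\xi_n)-E_n)\varphi,\psi_n\bigr\ra=0 .
\]
Hence $(\xi_0,E_0)\in\Spp$. So every limit point of $\Spp$ in $\reg$ lies in
$\Spp\cup\thr\cup\Exc$. The set $\thr\cap\reg$ is relatively closed by
Theorem~\ref{Thm-thr}. The same is true of $\Exc\cap\reg$, because it is either
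empty or, by Lemma~\ref{Lem-Below}~(i), the intersection of $\reg$ with the
closed set $(0,\omega(0))+\Sigma$. This proves Theorem~\ref{Thm-pp}~(iii).
\end{proof}

\appendix

\section{A Mourre Estimate}\label{App-Mourre}

The commutator estimate through which \cite{MR} reaches the theorems has uses of
its own, cf.\ \cite{DM}. We show here that an estimate of the same form follows
from our lemmas. We do not reprove the regularity with respect to the conjugate
operator, or the limiting absorption principle, which are intermediate steps in
\cite{MR}.

Assume \eqref{Good} and write $H=H(\xi_0)$. Let
$v\in C_0^\infty(\RR^\nu;\RR^\nu)$ be such that $g$ is of class $H^1$ near
$\supp v$. Put $D=v\cdot\nabla_k+\frac12\operatorname{div}v$ and
$A=\D\Gamma(\ri D)$. As a form on $\cC$,
\[
\ri[H,A]=\D\Gamma(v\cdot\nabla\omega)
-\D\Gamma(v)\cdot\nabla\Omega\bigl(\xi_0-\D\Gamma(k)\bigr)+\phi(Dg).
\]
The right-hand side is a continuous form on $\cD$, which we denote by
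$\ri[H,A]^\circ$. We regard all objects of Subsection~\ref{Sub-Shell} as
depending on $k=\xi_0-p$, and we set $h'=v\cdot\nabla_kh$. Then
$\|h'(k)\varphi\|\leq C(\|h(k)\varphi\|+\|\varphi\|)$ uniformly in $k$, and for
$\psi$ of bounded energy
\begin{equation}\label{CommForm}
\la\psi,\ri[H,A]^\circ\psi\ra=\la u,h'u\ra+2\re\la(Dg)\psi,u\ra,
\qquad u=a(\cdot)\psi .
\end{equation}

\begin{theorem}
Let Conditions~\ref{Cond-MC} and~\ref{Cond-ST} hold with $n_0=1$, and assume
\eqref{Good}. There are a vector field $v$ as above, an open interval
$I\ni E_0$, a constant $c>0$ and a self-adjoint operator $K$ of finite rank such
that
\[
\one_I(H)\,\ri[H,A]^\circ\,\one_I(H)\geq c\one_I(H)+K .
\]
\end{theorem}

\begin{proof}
\emph{Step I: The vector field.} Let $k_0\in\cK$, and let $\mu_j(k)$ be the
eigenvalue of $h(k)$ on $\Ran P_j(k)$. If $\ell=1$, put $v_0=\nabla\mu_1(k_0)$.
If $\ell\geq2$, let $v_0$ be the component of $\nabla\omega(k_0)$ orthogonal to
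$\xi_0-k_0$. By the proof of Lemma~\ref{Lem-Proj},
$v_0\cdot\nabla\mu_j(k_0)=|v_0|^2>0$ for all $j$. We choose the balls of
Subsection~\ref{Sub-Shell} so small that $v_0\cdot\nabla\mu_j>0$ on $B$, and we
put $v=\sum\chi v_0$, with the same summation as in \eqref{Pi}.

Let $k\in B$ and $\varphi\in\ker h(k)$. For each $j$ with $\mu_j(k)=0$ we
differentiate $\la h(\cdot)\varphi,P_j\varphi\ra=\mu_j\la\varphi,P_j\varphi\ra$
at $k$. For the other $j$ we have $P_j(k)\varphi=0$. Summing and using \ref{B2},
we find
\[
\la\varphi,v_0\cdot\nabla h(k)\varphi\ra
=\sum_jv_0\cdot\nabla\mu_j(k)\,\|P_j(k)\varphi\|^2 .
\]
So $h'(k)$ is positive definite on $\ker h(k)$ for every $k$. It follows that
for some $c_1,C_1>0$
\begin{equation}\label{FiberEst}
\forall k\in\RR^\nu,\ \varphi\in\cD:\quad
\la\varphi,h'(k)\varphi\ra\geq c_1\|\varphi\|^2-C_1\|h(k)\varphi\|^2 .
\end{equation}
Indeed, otherwise there are $k_n$ and unit vectors $\varphi_n$ with
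$\la\varphi_n,h'(k_n)\varphi_n\ra+n\|h(k_n)\varphi_n\|^2\leq1/n$. Then
$h(k_n)\varphi_n\to0$, so the $k_n$ are bounded and we may assume $k_n\to k$.
Since $\varphi_n=R(k_n)(h(k_n)+\ri\Pi(k_n))\varphi_n$ and $\Pi(k)$ has finite
rank, a subsequence converges in $\cD$. Its limit is a unit vector
$\varphi\in\ker h(k)$ with $\la\varphi,h'(k)\varphi\ra\leq0$, which is
impossible.

\smallskip
\noindent\emph{Step II: The estimate.} It suffices to find a positive lower
bound for the form on a subspace of finite codimension in some $\Ran\one_I(H)$.
If there is none, we can choose orthonormal vectors $\psi_n$, with spectral
support within distance $1/n$ of $E_0$, such that
$\la\psi_n,\ri[H,A]^\circ\psi_n\ra\leq1/n$. Write
\[
a(\cdot)\psi_n=y_n+z_n,\qquad y_n=-gR\psi_n .
\]
Both sequences are bounded in $L^2(\RR^\nu;\cF)$. As $\Pi(k)R(k)$ is compact,
dominated convergence gives $g\Pi R\psi_n\to0$. Hence $hy_n=-g\psi_n+o(1)$, and
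$hz_n\to0$ by Lemma~\ref{Lem-Pull}.

By \ref{B1} and \ref{B2} the compact set $\cK$ has measure zero, and $h(k)^{-1}$
is uniformly bounded outside any neighborhood of it. So
$\int|f(k)|\,\|z_n(k)\|\,\D k\to0$ for every $f\in L^2(\RR^\nu)$. Since
$\|h'(k)y_n(k)\|\leq C|g(k)|$, formula \eqref{CommForm} becomes
\[
\la\psi_n,\ri[H,A]^\circ\psi_n\ra
=\la z_n,h'z_n\ra+\la y_n,h'y_n\ra+2\re\la(Dg)\psi_n,y_n\ra+o(1).
\]
Near $\supp v$ the $y_n$ are bounded in $H^1$ as $\cD$-valued functions. Using
$h'=Dh-hD$ and the antisymmetry of $D$, we obtain
\[
\la y_n,h'y_n\ra=-2\re\la hy_n,Dy_n\ra=-2\re\la(Dg)\psi_n,y_n\ra+o(1).
\]
Therefore $\limsup_n\la z_n,h'z_n\ra\leq0$, and \eqref{FiberEst} gives
$z_n\to0$. This contradicts Lemma~\ref{Lem-Compact} with $T=-gR$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975),
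151--218.

\bibitem{AMZ} N.~Angelescu, R.~A. Minlos and V.~A. Zagrebnov, \emph{Lower
spectral branches of a particle coupled to a Bose field}, Rev. Math. Phys.
\textbf{17} (2005), 1111--1142.

\bibitem{Co} J.~M. Cook, \emph{Convergence to the M{\o}ller wave-matrix},
J. Math. and Phys. \textbf{36} (1957), 82--87.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Asymptotic completeness in
quantum field theory. Massive Pauli-Fierz Hamiltonians}, Rev. Math. Phys.
\textbf{11} (1999), 383--450.

\bibitem{DS} M.~Duerinckx and C.~Shirley, \emph{Cherenkov radiation with massive
bosons and quantum friction}, arXiv:2204.00557.

\bibitem{DM} W.~Dybalski and J.~S. M{\o}ller, \emph{The translation invariant
massive Nelson model: III. Asymptotic completeness below the two-boson
threshold}, Ann. Henri Poincar\'e \textbf{16} (2015), 2603--2693;
arXiv:1210.6645.

\bibitem{DNY} E.~M. Dyn'kin, S.~N. Naboko and S.~I. Yakovlev, \emph{A finiteness
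bound for the singular spectrum in a selfadjoint Friedrichs model},
St. Petersburg Math. J. \textbf{3} (1992), 299--313.

\bibitem{En} V.~Enss, \emph{Asymptotic completeness for quantum mechanical
potential scattering. I}, Comm. Math. Phys. \textbf{61} (1978), 285--291.

\bibitem{FrH} H.~Fr\"ohlich, \emph{Electrons in lattice fields}, Adv. in Phys.
\textbf{3} (1954), 325--361.

\bibitem{FrJ} J.~Fr\"ohlich, \emph{Existence of dressed one electron states in a
class of persistent models}, Fortschr. Phys. \textbf{22} (1974), 159--198.

\bibitem{Ge} C.~G\'erard, \emph{On the existence of ground states for massless
Pauli-Fierz Hamiltonians}, Ann. Henri Poincar\'e \textbf{1} (2000), 443--459.

\bibitem{GMR} C.~G\'erard, J.~S. M{\o}ller and M.~G. Rasmussen, \emph{Asymptotic
completeness in quantum field theory: translation invariant Nelson type models
restricted to the vacuum and one-particle sectors}, Lett. Math. Phys.
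\textbf{95} (2011), 109--134.

\bibitem{GN} C.~G\'erard and F.~Nier, \emph{The Mourre theory for analytically
fibered operators}, J. Funct. Anal. \textbf{152} (1998), 202--219; revisited in
arXiv:2310.01094.

\bibitem{GLL} M.~Griesemer, E.~H. Lieb and M.~Loss, \emph{Ground states in
non-relativistic quantum electrodynamics}, Invent. Math. \textbf{145} (2001),
557--595.

\bibitem{Hi} F.~Hiroshima, \emph{Multiplicity of ground states in quantum field
models: applications of asymptotic fields}, J. Funct. Anal. \textbf{224} (2005),
431--470; arXiv:math-ph/0402075.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, second
edition, Springer, 1976.

\bibitem{M1} J.~S. M{\o}ller, \emph{The translation invariant massive Nelson
model: I. The bottom of the spectrum}, Ann. Henri Poincar\'e \textbf{6} (2005),
1091--1135.

\bibitem{M2} J.~S. M{\o}ller, \emph{The polaron revisited}, Rev. Math. Phys.
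\textbf{18} (2006), 485--517.

\bibitem{MR} J.~S. M{\o}ller and M.~G. Rasmussen, \emph{The translation
invariant massive Nelson model: II. The continuous spectrum below the two-boson
threshold}, Ann. Henri Poincar\'e \textbf{14} (2013), 793--852;
arXiv:1207.6729.

\bibitem{Mo} E.~Mourre, \emph{Absence of singular continuous spectrum for
certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{Ne} E.~Nelson, \emph{Interaction of nonrelativistic particles with a
quantized scalar field}, J. Math. Phys. \textbf{5} (1964), 1190--1197.

\bibitem{PP} B.~S. Pavlov and S.~V. Petras, \emph{The singular spectrum of a
weakly perturbed multiplication operator}, Funct. Anal. Appl. \textbf{4} (1970),
136--142.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics
IV: Analysis of operators}, Academic Press, 1978.

\bibitem{Sc} T.~Schmidt, \emph{The Fr\"ohlich polaron at large total momentum in
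$d=3$}, arXiv:2610.16081.

\end{thebibliography}

\end{document}
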